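# A short proof of the existence of supersonic Chaplygin flow past a delta wing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long and Yi proved that supersonic flow of a Chaplygin gas past a flat delta wing admits a piecewise smooth solution with an attached shock or rarefaction wave. The difficulty is that the type of the equation depends on the unknown solution. We observe that the two estimates which control the type hold for every *linear* elliptic equation without lower-order terms that has the given boundary data, with constants independent of its coefficients. One application of Schauder's fixed point theorem then gives the theorem for the full range of angles.

## 1. Introduction

### The problem

A Chaplygin gas has pressure $\mathrm{const}-\kappa^2/\rho$ and sound speed $c=\kappa/\rho$. In steady potential flow, Bernoulli's law reads $|\nabla\Phi|^2-c^2=q^2-c_0^2$, where $q>c_0$ are the speed and sound speed of the oncoming flow. Choose units in which $\kappa=1$ and $q^2-c_0^2=1$. The flow equation is then

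$$\operatorname{div}(\rho\nabla\Phi)=0,\qquad \rho^{-1}=c=\sqrt{|\nabla\Phi|^2-1}. \tag{1}$$

The wing with sweep angle $\sigma$ is the plate $\{x_1=0,\ |x_2|\tan\sigma<x_3\}$. The flow meets it at angle of attack $\alpha$. The two sides of the wing are treated separately, and we reflect the compression side so that both become $\{x_1>0\}$. The oncoming velocity is thus

$$v=(\mp q\sin\alpha,\ 0,\ q\cos\alpha),$$

with the minus sign for the shock and the plus sign for the rarefaction wave.

One seeks a conical wave $S=\{x_1=s(x_2,x_3)\}$ attached to the leading edge, and a solution of (1) in $\{0<x_1<s,\ x_2>0,\ x_3>0\}$, such that

$$\Phi=v\cdot x\ \text{ on }S,\qquad \partial_1\Phi=0\ \text{ on }\{x_1=0\},\qquad \partial_2\Phi=0\ \text{ on }\{x_2=0\}. \tag{2}$$

Write

$$\Phi=x_3\psi(\xi),\qquad \xi=(x_1,x_2)/x_3,\qquad g(\xi)=\sqrt{1+|\xi|^2}.$$

**Theorem 1.** *Assume one of the following.*

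* *(S) Shock:* $\ 0<\alpha<\arcsin\dfrac{c_0}{q}\ $ *and* $\ 0\le\sigma\le\sigma_0:=\arcsin\dfrac{\sqrt{q^2-c_0^2}}{q\cos\alpha}$.
* *(R) Rarefaction:* $\ 0<\alpha<\arccos\dfrac{c_0}{q}\ $ *and* $\ 0\le\sigma<\sigma_0':=\arccos\dfrac{c_0}{q\cos\alpha}$.

*Then (1)–(2) has a Lipschitz, piecewise smooth conical solution.*

*For $\sigma=0$ the flow behind $S$ is uniform. For $\sigma>0$ it is uniform outside an explicit region $\Omega^+$ of the $\xi$-plane, bounded by the axes and a curve $\Gamma$ made of arcs of Mach cones. On $\overline{\Omega^+}\setminus\Gamma$ the function $\psi$ is $C^\infty$ and satisfies $\psi>g$, so its equation is elliptic there. It is the only solution in $\Omega^+$ with these properties that satisfies the slip conditions and equals $g$ on $\Gamma$.*

This is the main theorem of Long and Yi [LY, Theorem 1.1], with the same critical angles, together with their uniqueness and regularity statement [LY, Theorem 2.4]. Comparing sines shows that $\sigma_0'<\sigma_0$ whenever both are defined.

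### Previous work

Serre solved degenerate Dirichlet problems of this kind for planar self-similar flow [S1] and for conical flow [S2], and related them to minimal surfaces in hyperbolic space. Long and Yi adapted his method. Their proof has these steps:

1. Embed the problem in a two-parameter family, with a homotopy parameter and a regularized boundary condition.
2. Obtain a nonlinear comparison principle through two changes of unknown.
3. Construct barriers as envelopes of exact solutions.
4. Differentiate the equation to bound the gradient.
5. Run the continuity method, inverting the linearized operator.
6. Remove the regularization.

The later papers of Long [L] and Han, Long and Yuan [HLY], on other wing shapes, also use regularization and continuation. The second quotes [LY] for the flat wing. For the planar equation, Serre [S3] has another argument, which combines regularization, nonlinear comparison, a fixed point theorem and the dilation invariance of that equation. I know of no earlier proof of Theorem 1 by a method different from that of [LY].

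### What is new

The existence proof below needs none of the six steps. It rests on the fact that the same strictly convex function $g$ is both the boundary datum and the threshold of ellipticity. Any solution of a linear elliptic equation $A:D^2u=0$ with boundary values $g$ lies strictly above the tangent planes of $g$ at interior points. Hence it lies strictly above $g$. Freezing the coefficients therefore never leads out of the elliptic region, and the degenerate problem can be solved directly.

The gradient bound comes from Radó's classical argument for saddle surfaces, which we prove in full. Its use with a fixed point theorem is also classical for equations that are elliptic for all values of the unknown [GT, Chapter 12]. No smoothness of the boundary is needed, so one argument covers shocks, rarefaction waves, and the corner that appears at $\sigma=\sigma_0$.

Theorem 1 is proved in Sections 2–5. Section 6 is a complement that verifies the Rankine–Hugoniot conditions on the degenerate boundary. In [LY] the jump condition is taken to hold because that boundary is characteristic.

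### Tools

Call a matrix field $A$ on a bounded open set $G\subset\mathbb R^2$ *admissible* if it is symmetric, positive definite at each point, and locally Hölder continuous. Nothing is assumed at $\partial G$. Besides Schauder's fixed point theorem, we use four textbook facts about $C^2$ solutions of the linear equation $A:D^2u=\sum A_{ij}\partial_{ij}u=0$ with admissible $A$. Let $G'\Subset G$ be open.

* **(L1)** A solution continuous on $\overline G$ attains its maximum and minimum on $\partial G$ [GT, Theorem 3.1].
* **(L2)** If $G'$ is convex, the Dirichlet problem in $G'$ with continuous data has a solution in $C^2(G')\cap C(\overline{G'})$ [GT, Theorem 6.13].
* **(L3)** If the eigenvalues of $A$ lie in $[\lambda,\Lambda]$ with $\lambda>0$, then $\|u\|_{C^{1,\gamma}(G')}\le C\sup_G|u|$. Here $\gamma\in(0,1)$ and $C$ depend only on $\Lambda/\lambda$, $G'$ and $G$ [GT, Theorem 12.4].
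* **(L4)** If moreover $A\in C^{\gamma}(\overline G)$ for some $\gamma\in(0,1)$, then $\|u\|_{C^{2,\gamma}(G')}\le C\sup_G|u|$, with $C$ depending also on $\gamma$ and $\|A\|_{C^\gamma}$. If $A\in C^{k,\gamma}_{\rm loc}$, then $u\in C^{k+2,\gamma}_{\rm loc}$ [GT, Corollary 6.3 and Theorem 6.17].

## 2. The equation in conical coordinates

Put $X=(\xi,1)$, and define $J:\mathbb R^2\to\mathbb R^3$ by $J\zeta=(\zeta,-\xi\cdot\zeta)$. At the point $x=X$,

$$\nabla\Phi=V:=(D\psi,\ \psi-\xi\cdot D\psi),\qquad \nabla^2\Phi=J\,D^2\psi\,J^T.$$

Multiplied by $c^3$, equation (1) reads $\big((|V|^2-1)I-V\otimes V\big):\nabla^2\Phi=0$. That is,

$$A[\psi]:D^2\psi=0,\qquad A[\psi]:=J^T\big((|V|^2-1)I-V\otimes V\big)J. \tag{3}$$

The entries of $A[\psi]$ are polynomials in $(\xi,\psi,D\psi)$.

Suppose $\psi>g$. Since $V\cdot X=\psi$ and $|X|=g$, we have $|V|>1$, so (1) and (3) are equivalent. For $\zeta\ne0$ the vector $Z=J\zeta$ is orthogonal to $X$, whence $|V|^2\ge \psi^2/g^2+(V\cdot Z)^2/|Z|^2$. As $|Z|\ge|\zeta|$, it follows that

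$$\zeta\cdot A[\psi]\zeta=(|V|^2-1)|Z|^2-(V\cdot Z)^2\ \ge\ \Big(\frac{\psi^2}{g^2}-1\Big)|\zeta|^2. \tag{4}$$

## 3. A linear lemma

In Sections 3 and 4, $\Omega\subset\mathbb R^2$ is a bounded convex domain with the following property for some $R>0$:

$$\text{each }y\in\partial\Omega\text{ lies on the boundary of a disc of radius }R\text{ containing }\Omega. \tag{5}$$

Let $d(\xi)=\operatorname{dist}(\xi,\partial\Omega)$ and $M=R+1$. For $j\ge2$, let $\Omega_j$ be $\Omega$ shrunk by the factor $1-1/j$ about a fixed interior point. We have $|Dg|<1$, and the eigenvalues of $D^2g$ are $g^{-1}$ and $g^{-3}$. Fix $\delta>0$ with $2\delta I\le D^2g\le I$ on $\overline\Omega$.

**Lemma 2.** *For every admissible $A$ on $\Omega$ there is a unique $u\in C^2(\Omega)\cap C(\overline\Omega)$ with $A:D^2u=0$ in $\Omega$ and $u=g$ on $\partial\Omega$. It satisfies*

$$u\ge g+\delta d^2,\qquad |Du|\le M. \tag{6}$$

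*Proof.* **Step 1: affine barriers.** Let $\ell_y(\xi)=g(y)+Dg(y)\cdot(\xi-y)$. By Taylor's formula,

$$\delta|\xi-y|^2\le g(\xi)-\ell_y(\xi)\le\tfrac12|\xi-y|^2\qquad(\xi,y\in\overline\Omega). \tag{7}$$

For $y\in\partial\Omega$, let $o$ be the centre of the disc in (5). The inequality $|\xi-o|\le|y-o|$ says that $\frac12|\xi-y|^2\le(o-y)\cdot(\xi-y)$. Setting $L_y(\xi)=\ell_y(\xi)+(o-y)\cdot(\xi-y)$, we obtain

$$\ell_y\le g\le L_y\ \text{ on }\overline\Omega,\qquad \ell_y(y)=L_y(y),\qquad |D\ell_y|,\ |DL_y|\le M. \tag{8}$$

**Step 2: existence and the lower bound.** By (L2), solve the equation in $\Omega_j$ with data $g$. Affine functions are solutions, so by (L1) the solution $u_j$ lies between $\ell_y$ and $L_y$ for every $y\in\partial\Omega$. By (L4), a subsequence converges in $C^2_{\rm loc}(\Omega)$ to a solution $u$ with $\ell_y\le u\le L_y$. Hence $u$ takes the boundary values $g$ continuously. Uniqueness follows from (L1).

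For $y\in\Omega$, (7) gives $u\ge\ell_y+\delta d(y)^2$ on $\partial\Omega$, hence also in $\Omega$. Evaluating at $y$ gives the first inequality in (6).

**Step 3: an affine function $\ell$ with $|D\ell|>M$ equals $g$ at no more than two points of $\partial\Omega$.** Suppose there are three such points. Order them by their coordinate orthogonal to $D\ell$, and let $y$ be a middle one. The segment joining the other two contains a point $m=y+tD\ell$.

The affine functions $\ell_y-\ell$ and $L_y-\ell$ vanish at $y$. By (8), both decrease strictly in the direction $D\ell$. So at $m$ they are both positive, both zero, or both negative. But by (7) and (8), we have $\ell_y-\ell<0\le L_y-\ell$ at both ends of the segment, and hence at $m$. This is a contradiction.

**Step 4: the gradient bound.** Suppose $|Du(\xi_0)|>M$. Let $\ell$ be the affine function tangent to $u$ at $\xi_0$, and put $G_\pm=\{\xi\in\overline\Omega:\pm(u-\ell)>0\}$. We claim that $D^2u(\xi_0)=0$.

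Otherwise the equation forces $D^2u(\xi_0)$ to have eigenvalues of opposite signs. There are then two short perpendicular segments $I_\pm$, centred at $\xi_0$, with $I_\pm\setminus\{\xi_0\}\subset G_\pm$.

By (L1), every component of $G_\pm$ meets $\partial\Omega$. In particular, $u-\ell$ takes both signs on $\partial\Omega$. It has at most two zeros there by Step 3, so each of $G_\pm\cap\partial\Omega$ is a single arc. Thus $G_+$ and $G_-$ are connected.

These sets are relatively open in the convex set $\overline\Omega$, so we can join the two ends of $I_\pm$ by a polygonal path in $G_\pm$. This gives two closed polygons that meet only at $\xi_0$, where they cross once transversally. That is impossible, because closed curves in the plane have even intersection number. The claim follows.

Thus $D^2u=0$ on the open set $\{|Du|>M\}$. The set $\{Du=Du(\xi_0)\}$ is therefore open and closed in $\Omega$, so $u\equiv\ell$. This contradicts Step 3. ∎

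## 4. The nonlinear Dirichlet problem

**Proposition 3.** *There is exactly one $\psi\in C^2(\Omega)\cap C(\overline\Omega)$ that solves (3) with $\psi>g$ in $\Omega$ and $\psi=g$ on $\partial\Omega$. It belongs to $C^\infty(\Omega)$ and satisfies (6).*

*Proof.* **Existence.** Let $\mathcal K_0$ be the set of functions in $C^1(\Omega)\cap C(\overline\Omega)$ that equal $g$ on $\partial\Omega$ and satisfy (6). These functions and their gradients are uniformly bounded. By (4) and (6), for all $\psi\in\mathcal K_0$ the eigenvalues of $A[\psi]$ on $\Omega_{j+1}$ lie in a fixed interval $[\lambda_j,\Lambda]$ with $\lambda_j>0$.

If $\psi\in\mathcal K_0$ has a locally Hölder gradient, then $A[\psi]$ is admissible. Let $T\psi$ be the solution given by Lemma 2 for $A=A[\psi]$. Then $T\psi\in\mathcal K_0$. By (L3) there are $\gamma_j$ and $C_j$, independent of $\psi$, such that $T\psi$ belongs to

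$$\mathcal K=\{u\in\mathcal K_0:\ \|u\|_{C^{1,\gamma_j}(\Omega_j)}\le C_j\ \text{ for all }j\}.$$

In particular $T$ maps $\mathcal K$ into itself. The set $\mathcal K$ is convex, and it is compact in $C(\overline\Omega)$ by the Arzelà–Ascoli theorem. It is nonempty: Lemma 2 with $A=I$ gives a harmonic $h\in\mathcal K_0$, and $Th\in\mathcal K$.

To see that $T$ is continuous, let $\psi_i\to\psi$ uniformly in $\mathcal K$. The bounds defining $\mathcal K$ imply that $A[\psi_i]\to A[\psi]$ locally uniformly, with uniform local Hölder bounds. By compactness and (L4), every subsequence of $T\psi_i$ has a further subsequence converging in $C(\overline\Omega)$ and in $C^2_{\rm loc}(\Omega)$. By the uniqueness in Lemma 2, its limit is $T\psi$.

Schauder's theorem gives a fixed point $\psi\in\mathcal K$. It solves (3), and repeated use of (L4) shows that it is smooth.

**Uniqueness.** We use Serre's substitution [S2]. Let $\Sigma\subset\mathbb S^2$ be the image of $\Omega$ under $\xi\mapsto\omega=X/|X|$. Write $\Phi=|x|\cosh z(\omega)$, so that $z>0$ in $\Sigma$ and $z=0$ on $\partial\Sigma$. Derivatives of $z$ are taken on the sphere. With $W=\sqrt{1+|\nabla z|^2}$,

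$$\nabla\Phi=\cosh z\;\omega+\sinh z\,\nabla z,\qquad c=W\sinh z. \tag{9}$$

Equation (1) becomes

$$\operatorname{div}_{\mathbb S^2}\frac{\nabla z}{W}+\frac{2\coth z}{W}=0,\qquad\text{that is,}\qquad \Big(I-\frac{\nabla z\otimes\nabla z}{W^2}\Big):\nabla^2z=-2\coth z. \tag{10}$$

Let $z_1,z_2$ be two solutions, and suppose $z_1-z_2$ has a positive maximum. At that point $\nabla z_1=\nabla z_2$ and $\nabla^2z_1\le\nabla^2z_2$. Then (10) gives $\coth z_1\ge\coth z_2$, contradicting $z_1>z_2$. Hence $z_1\le z_2$, and by symmetry $z_1=z_2$. ∎

## 5. Proof of Theorem 1

It remains to construct the wave pattern, which is that of [LY], and to check (5).

### The plane wave at the leading edge

Use the orthonormal basis

$$e_1=(1,0,0),\qquad e=(0,\cos\sigma,\sin\sigma),\qquad f=(0,-\sin\sigma,\cos\sigma),$$

in which $e$ points along the leading edge. Write

$$v=v_3\sin\sigma\;e+k(\cos a\;f+\sin a\;e_1),\qquad k>0,\quad |a|<\pi/2.$$

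Then $k\sin a=v_1$, $k\cos a=v_3\cos\sigma$ and $k^2=q^2-v_3^2\sin^2\sigma$. The hypotheses give the following.

* In case (S), $-c_0<k\sin a<0$ and $k\ge c_0$, with equality exactly when $\sigma=\sigma_0$.
* In case (R), $a>0$ and $k\cos a>c_0$.

In both cases $\mu=\arcsin(c_0/k)$ is defined, and $\beta=a+\mu$ lies in $(0,\pi/2)$. Put

$$n=\sin\beta\;f-\cos\beta\;e_1,\qquad \tau=v-c_0n=v_3\sin\sigma\;e+k\cos\mu\,(\cos\beta\;f+\sin\beta\;e_1).$$

Since $v\cdot n=k\sin\mu=c_0$, the vector $\tau$ is a unit vector orthogonal to $n$. Its Cartesian components satisfy

$$\tau_1=k\cos\mu\sin\beta\ge0,\qquad \tau_2=c_0\sin\beta\sin\sigma\ge0,\qquad \tau_3>0.$$

Define the downstream state by

$$c_1=\tau_1/\cos\beta,\qquad v'=\tau+c_1n.$$

Then $v_1'=0$ and $|v'|^2=1+c_1^2$. Moreover $v'\cdot x=v\cdot x$ on the plane $\Pi=\{n\cdot x=0\}$, which contains the leading edge. We have $c_1>0$ except in case (S) with $\sigma=\sigma_0$, where this state will not occur.

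If $\sigma=0$, then also $v_2'=0$. So $S=\Pi$ and $\Phi=v'\cdot x$ solve the problem. From now on let $\sigma>0$.

### The elliptic region

In the $\xi$-plane, $\Pi$ is a line of negative slope, since $n_1,n_2<0$. It passes through the leading edge $E=(0,\cot\sigma)$ and through $P=(\tau_1,\tau_2)/\tau_3$. If $c_1>0$, the point $P$ lies in the open first quadrant. If $c_1=0$, then $P=E$.

For $t>0$, the Mach cone of the uniform state $\tau+tn$ has cross-section

$$B_t=\{\xi:\ g(\xi)-(\tau+tn)\cdot X<0\}.$$

The defining function has positive definite Hessian. It vanishes at $P$, where its gradient is $-t(n_1,n_2)\neq0$. So $B_t$ is convex, and $\partial B_t$ is a smooth curve of positive curvature tangent to $\Pi$ at $P$.

Since $v_2=0$, the set $B_{c_0}$ is symmetric about the $\xi_1$-axis. The upper half of its boundary is the graph of a concave function, with negative slope at $P$. To the right of $P$ it therefore descends to the $\xi_1$-axis, which it meets orthogonally by symmetry. Call this closed arc $\Gamma_0$.

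If $c_1>0$, the set $B_{c_1}$ is symmetric about the $\xi_2$-axis, since $v_1'=0$. The same argument with the axes exchanged gives an arc $\Gamma_1\subset\partial B_{c_1}$ that rises from $P$ and meets the $\xi_2$-axis orthogonally, below $E$. If $c_1=0$, put $\Gamma_1=\{P\}$. By construction,

$$g=v\cdot X\ \text{ on }\Gamma_0,\qquad g=v'\cdot X\ \text{ on }\Gamma_1. \tag{11}$$

Along $\Gamma=\Gamma_0\cup\Gamma_1$ the outer normal starts at $(1,0)$ and turns monotonically. It ends at $(0,1)$ if $c_1>0$, and stops short of $(0,1)$ if $c_1=0$. Hence $\Gamma$ and its reflections in the axes enclose a bounded convex domain $\Omega$, with corners at $\pm E$ when $c_1=0$.

Let $R$ bound the radii of curvature of the compact arcs of $\Gamma$. Then (5) holds. This is Blaschke's rolling theorem, and here is the proof. The support function $H(\theta)$ of $\Omega$ is $C^1$ and piecewise smooth. The quantity $r=H''+H$ is the radius of curvature, or $0$ for normals at a corner, so $r\le R$. Given $y\in\partial\Omega$ with an outer unit normal $\nu$, measure $\theta$ from $\nu$ and take $y-R\nu$ as origin. Then $H(0)=R$ and $H'(0)=0$, so

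$$R-H(\theta)=\int_0^\theta\big(R-r(t)\big)\sin(\theta-t)\,dt\ge0\qquad(|\theta|\le\pi).$$

Thus $\Omega$ lies in the disc of radius $R$ about $y-R\nu$.

### The solution

Let $\psi$ be the function on $\Omega$ given by Proposition 3, and let $\Omega^+$ be the part of $\Omega$ in the open first quadrant. The equation, the domain and the data are invariant under reflection in either axis. By uniqueness, $\psi$ is even in $\xi_1$ and in $\xi_2$, so it satisfies both slip conditions.

Let $S$ be the cone over $\Gamma_0\cup[P,E]$. The region between this curve and the axes consists of $\Omega^+$ and the curvilinear triangle bounded by $\Gamma_1$, $[P,E]$ and the $\xi_2$-axis. The triangle is empty if $c_1=0$. In the triangle set $\psi=v'\cdot X$. This uniform flow solves (1), and it satisfies the slip condition on the wing because $v_1'=0$.

By (11), $\psi$ is continuous across $\Gamma_1$, hence Lipschitz, and $\psi=v\cdot X$ on $\Gamma_0$. On $[P,E]\subset\Pi$ we also have $\psi=v'\cdot X=v\cdot X$. So $\Phi=x_3\psi$ is a piecewise smooth solution of (1)–(2). Proposition 3 gives the stated smoothness and the inequality $\psi>g$.

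Finally, take any solution in $\Omega^+$ with the properties listed in Theorem 1. By the slip conditions, its even extension is a $C^2$ solution of the Dirichlet problem in $\Omega$. By Proposition 3 it equals $\psi$. ∎

## 6. Complement: the Rankine–Hugoniot conditions

**Proposition 4.** *Extend $\Phi$ evenly in $x_2$, and by $v\cdot x$ ahead of the wave. Then $\rho$ is locally integrable, and the steady Euler equations*

$$\operatorname{div}(\rho\nabla\Phi)=0,\qquad \operatorname{div}(\rho\nabla\Phi\otimes\nabla\Phi)-\nabla c=0$$

*hold in the sense of distributions in $\{x_1>0\}$.*

*Proof.* In our units the pressure is $\mathrm{const}-c$. Where $\Phi$ is smooth, both equations follow from (1). It remains to match the mass flux $m=\rho\nabla\Phi\cdot N$ and the momentum flux $m\nabla\Phi-cN$ across each interface with unit normal $N$.

Across $\Pi$, every state $\tau+tn$ has fluxes $1$ and $\tau$. At a unit vector $\omega$ on its own Mach cone, a uniform state has velocity $\omega+cN$, with $N$ the inner normal. Its fluxes there are $1$ and $\omega$. We show that the solution over $\Omega$ has the same limiting fluxes.

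Use the notation of (9)–(10). Put $Y=\nabla z/W$ and $F=2\coth z/W=-\operatorname{div}Y$. Let $\Sigma_j\subset\mathbb S^2$ correspond to $\Omega_j$, with inner unit normal $N$. Since $|Y|<1$,

$$\int_{\Sigma_j}F=\int_{\partial\Sigma_j}Y\cdot N\le|\partial\Sigma_j|\longrightarrow|\partial\Sigma|. \tag{12}$$

Thus $F$ is integrable on $\Sigma$, and so is $\rho\le F$.

For the reverse inequality, test (10) with the compactly supported function $\eta=\min\{1,(z/\varepsilon-1)_+\}$. We have $Y\cdot\nabla z\ge|\nabla z|-1/W$, and $1/(\varepsilon W)\le F$ where $z<2\varepsilon$. Therefore

$$\int_\Sigma F\ \ge\ \int_\Sigma F\eta=\int_\Sigma Y\cdot\nabla\eta\ \ge\ \int_\Sigma|\nabla\eta|-\int_{\{z<2\varepsilon\}}F.$$

As $\varepsilon\to0$, the last integral tends to $0$, and $\eta\to\mathbf 1_\Sigma$ in $L^1(\mathbb S^2)$. Lower semicontinuity of total variation gives $\int_\Sigma F\ge|\partial\Sigma|$. Together with (12), this yields

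$$\int_{\partial\Sigma_j}|Y-N|^2\le2\int_{\partial\Sigma_j}(1-Y\cdot N)\longrightarrow0.$$

By (9), the fluxes through $\partial\Sigma_j$ are $m=Y\cdot N$ and $m(\cosh z\;\omega+cY)-cN$. Here $c$ is bounded by (6), and $z\to0$ uniformly on $\partial\Sigma_j$. So these fluxes differ from $1$ and $\omega$ by quantities whose $L^1(\partial\Sigma_j)$ norms tend to $0$.

Now integrate by parts against a test function in each uniform region and in the cone over $\Sigma_j$. As $j\to\infty$, the boundary terms cancel. ∎

## References

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Classics in Mathematics, Springer, 2001.

[HLY] M. Han, B. Long and H. Yuan, *Supersonic flow of a Chaplygin gas past a conical wing with Λ-shaped cross sections*, arXiv:2603.10401 (2026).

[L] B. Long, *Global solutions for supersonic flow of a Chaplygin gas past a conical wing with a shock wave detached from the leading edges*, arXiv:2503.03406 (2025).

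[LY] B. Long and C. Yi, *Supersonic flow of Chaplygin gas past a delta wing*, arXiv:2012.13596 (2020). Theorem numbers refer to the arXiv version.

[S1] D. Serre, *Multidimensional shock interaction for a Chaplygin gas*, Arch. Ration. Mech. Anal. 191 (2009), 539–577.

[S2] D. Serre, *Three-dimensional interaction of shocks in irrotational flows*, Confluentes Math. 3 (2011), 543–576.

[S3] D. Serre, *The role of the Hilbert metric in a class of singular elliptic boundary value problem in convex domains*, arXiv:1702.00661 (2017).
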